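\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\one}{\mathbf{1}}

\title{Coded Trace Reconstruction by Counting Substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheraghchi, Gabrys, Milenkovic, and Ribeiro showed that an $n$-bit message can be efficiently encoded with redundancy $O(n/\log n)$ and efficiently recovered from $\poly(\log n)$ traces, if the deletion probability $d$ is a small enough constant. We give a short, self-contained proof. We keep their markers, fill the blocks between them by a greedy rule, and recover each block from the set of its short substrings, which a signed count in the traces reveals. For $d<1/2$ the proof uses nothing beyond the binomial theorem and the Chernoff--Hoeffding bounds. One application of Cauchy's estimate extends it to every constant $d<1$. The redundancy can be taken to be $O(n/\log^c n)$ for any constant $c$.
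\end{abstract}

\section{Introduction}

In the trace reconstruction problem of Batu, Kannan, Khanna, and McGregor~\cite{BKKM04}, an unknown binary string is observed only through \emph{traces}: copies from which every bit has been deleted independently with probability $d$. One wants to recover the string from as few traces as possible.

Cheraghchi, Gabrys, Milenkovic, and Ribeiro~\cite{CGMR20} introduced the \emph{coded} version of the problem, in which the string is the output of an encoder that we get to design. Their main theorem gives, for small constant $d$, an efficient code with redundancy $O(n/\log n)$ that needs only $\poly(\log n)$ traces. The proof divides the codeword into blocks separated by markers, and recovers each block bit by bit with a modification of the alignment algorithm of~\cite{HMPW08}. To make that algorithm applicable, the blocks are masked with an almost $k$-wise independent string, the seed of the mask is protected by a systematic code for edit errors, and a separate procedure gets the alignment started.

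We show that only the markers are needed. A block is never aligned with its traces. We just ask which short words occur in it, and we build it so that the answer determines it.

\paragraph{Motivation}
The problem comes from DNA-based storage, where a stored strand is read several times by a noisy sequencer~\cite{YGM17}. An argument with few moving parts should be easier to carry over to other models of such a device.

\subsection{Related work}

The only proof of the theorem that we know of is the original one. Brakensiek, Li, and Spang~\cite{BLS20} obtain rate $1-\epsilon$ with just $\exp(O(\log^{1/3}(1/\epsilon)))$ traces, using synchronization strings and the average-case algorithm of~\cite{HPP18}. As they point out, their encoder runs in polynomial time only for $\epsilon=\Omega(\log\log n/\log n)$, so their result does not cover redundancy $O(n/\log n)$. Worst-case reconstruction of the blocks does not give the theorem either: the recent upper bound of~\cite{BVW26} is quasipolynomial in the block length, and the preprint~\cite{OAI26} gives a superpolynomial lower bound.

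The work closest to ours is that of Chen, De, Lee, Servedio, and Sinha~\cite{CDLSS21}. They reconstruct a randomly perturbed $m$-bit string by finding its substrings of length $O(\log m)$ from $\poly(m)$ traces and assembling them, and we take this strategy from them. Their argument for general $d$ uses Jensen's formula, the three circles theorem, and linear programming; see also~\cite{NR21,Rub24} for other ways to estimate substring statistics. Our estimator for $d<1/2$ is the one written down by Mazooji and Shomorony~\cite{MS22}, whose recursive derivation we replace by the binomial theorem. For larger $d$ we damp its weights by a binomial tail. This device goes back to Efron and Thisted~\cite{ET76}; it was developed in~\cite{OSW16} and used for lossy population recovery in~\cite{PSW17}.

That a string without long repeats can be assembled from its substrings is classical~\cite{Ukk92}, and encoders based on this fact appear in~\cite{GM18,EGYM19}. Elishco, Gabrys, Yaakobi, and M\'edard~\cite{EGYM19} first eliminate repeats from the message, and then pad the result with words that have not occurred before. Our greedy rule is their padding rule. We let the choice of these words carry the message, which makes the elimination phase unnecessary.

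The ingredients thus have clear precedents. What we add is their combination, in a form where each can be proved in a few lines.

\subsection{Channel model}

The deletion probability $d\in(0,1)$ is a constant known to the receiver, and $p=1-d$. A code with redundancy $r$ is given by an encoder $\Enc:\bits^n\to\bits^{n+r}$, and is \emph{efficiently encodable} if $\Enc$ runs in time $\poly(n)$. Following~\cite{CGMR20}, it can be \emph{efficiently reconstructed from $t$ traces} if some polynomial-time algorithm recovers every message $x$ from $t$ independent traces of $\Enc(x)$, with failure probability at most $1/\poly(n)$.

\subsection{Our contributions}

\begin{itemize}
\item Our main contribution is a simple proof of the following result.
\begin{thm}\label{thm:main}
For every constant $d<1$ and every constant integer $c\geq 1$, there is an efficiently encodable binary code with redundancy $O(n/\log^c n)$ that can be efficiently reconstructed from $\poly(\log n)$ traces, with failure probability $n^{-\omega(1)}$.
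\end{thm}
The case of $c=1$ and small $d$ is the main theorem of~\cite{CGMR20} (Theorem~6 in the 2019 arXiv text, whose numbering we use). Theorem~\ref{thm:main} also implies their Theorem~1, which allows every $d<1$ but uses $\exp(O(\log^{2/3}n))$ traces.

\item The same lemmas give their two other results on binary codes (Theorems~5 and~2), the first without a restriction on $d$ and the second with fewer traces. We do not treat their codes with balanced $GC$-content.
\begin{thm}\label{thm:low}
For every constant $d<1$, there is an efficiently encodable binary code with redundancy $O(\log n)$ that can be efficiently reconstructed from $\poly(n)$ traces, with failure probability at most $e^{-n}$.
\end{thm}
\begin{thm}\label{thm:two}
For every constant $d<1$, there is an efficiently encodable binary code with redundancy $O(n/\log\log n)$ that can be efficiently reconstructed from $\poly(\log\log n)$ traces.
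\end{thm}
Theorem~\ref{thm:two} also follows from~\cite{BLS20}.
\end{itemize}

\subsection{Organization}

Sections~\ref{sec:prelims} and~\ref{sec:marker} contain the entire proof of Theorem~\ref{thm:main} for $d<1/2$, and hence of the main theorem of~\cite{CGMR20}. Section~\ref{sec:large} removes the restriction on $d$. Section~\ref{sec:other} derives Theorems~\ref{thm:low} and~\ref{thm:two}, and Section~\ref{sec:open} lists open problems.

\section{Notation and preliminaries}\label{sec:prelims}

\subsection{Notation}

We write $|x|$ for the length of a string and $x\|y$ for concatenation. Substrings and occurrences are contiguous, and $N_w(x)$ is the number of occurrences of $w$ in $x$. A binomial random variable is denoted by $\Bin(g,p)$ and an indicator by $\one[\cdot]$. Logarithms are binary, implied constants may depend on $d$ and $c$, and $n$ is assumed to be large.

\subsection{Estimating substring counts}

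An \emph{embedding} of $w\in\bits^K$ in a string $x$ is a set of positions $I=\{i_1<\dots<i_K\}$ with $x_{i_1}\cdots x_{i_K}=w$. Its \emph{gap} $g(I)=i_K-i_1+1-K$ is the number of positions that it skips, so the occurrences of $w$ are the embeddings with gap $0$. An embedding is determined by $i_1$ and the lengths of its $K-1$ skips. Hence, in any string of length at most $m$,
\begin{equation}\label{eq:geom}
\sum_I z^{g(I)}\leq m(1-z)^{-K}\qquad\text{for }0\leq z<1.
\end{equation}

Given weights $f(0),f(1),\dots$ and a trace $T$ of $x$, let
\[
Z=p^{-K}\sum_{J}f(g(J)),
\]
where $J$ ranges over the embeddings of $w$ in $T$. These correspond to the embeddings $I$ in $x$ whose $K$ bits all survive. A given $I$ survives with probability $p^K$, and its new gap is the number of survivors among the $g(I)$ bits that it skips. Therefore
\begin{equation}\label{eq:mean}
\E Z=\sum_I \E f\bigl(\Bin(g(I),p)\bigr).
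\end{equation}
We choose the weights so that only the terms with gap $0$ matter.

\begin{lem}\label{lem:count}
For all $m$ and $K$ there are weights $f$ and a bound $R=(m2^K)^{O(1)}$ such that, for all $x\in\bits^m$ and $w\in\bits^K$,
\[
|\E Z-N_w(x)|\leq 1/5\qquad\text{and}\qquad |Z|\leq R.
\]
Moreover, $Z$ can be computed from $T$ and $w$ in time $(m2^K)^{O(1)}$.\footnote{If $d$ is irrational, polynomially many of its digits give $Z$ to within $1/20$, which is enough below.}
\end{lem}
\begin{proof}[Proof for $d<1/2$]
Take $f(j)=\theta^j$ with $\theta=-d/p$. By the binomial theorem,
\[
\E f(\Bin(g,p))=(d+p\theta)^g=\one[g=0],
\]
so $\E Z=N_w(x)$ by~\eqref{eq:mean}. Since $|\theta|<1$, the bound~\eqref{eq:geom} gives $|Z|\leq m(1-2d)^{-K}$. Finally, $Z=p^{-K}\sum_i A_K(i)$, where $A_1(i)=\one[T_i=w_1]$ and $A_a(i)=\one[T_i=w_a]\sum_{i'<i}\theta^{i-i'-1}A_{a-1}(i')$.
\end{proof}

This is the only place where we use $d<1/2$. Section~\ref{sec:large} proves the lemma for every $d<1$.

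\section{The marker-based construction}\label{sec:marker}

As in~\cite{CGMR20}, a codeword is a sequence of short blocks, and consecutive blocks meet in a marker $0^\ell\|1^\ell$ that remains visible in the traces. We first state what we need from the blocks and deduce Theorem~\ref{thm:main}. We then construct the blocks.

\subsection{The code and its analysis}\label{sec:outer}

\begin{defn}[Framed string]
A string is \emph{$(\ell,\rho)$-framed} if it begins with $1^\ell$, ends with $0^\ell$, and has no substring $0^\rho$ to the left of its last $1$.
\end{defn}

\begin{lem}[Inner code]\label{lem:inner}
Let $s\geq3$, $k\geq2$, and $\ell\geq0$ be integers. Put $m=sk+2\ell$ and $\mu=(s-2)k-1$, and suppose that $2^k\geq m^2$. There is an encoder $\Enc':\bits^\mu\to\bits^m$ with $(\ell,2k)$-framed outputs such that every $x$ can be recovered from $2^{O(k)}$ traces of $\Enc'(x)$, with failure probability at most $e^{-m}$. Encoding and recovery take time $2^{O(k)}$.
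\end{lem}

We use this lemma, proved in Section~\ref{sec:inner}, with
\[
\ell=\lceil\log n\rceil^2,\qquad s=\lceil\log n\rceil^{c+2},\qquad k=\lceil3\log s\rceil .
\]
Then $2^k\geq s^3\geq m^2$ and $2^{O(k)}=\poly(\log n)$. The encoder $\Enc$ has two steps:
\begin{enumerate}
\item Pad $x$ with zeros and divide it into $B=\lceil n/\mu\rceil$ parts $x^{(1)},\dots,x^{(B)}$ of $\mu$ bits each;
\item Output $\Enc(x)=\Enc'(x^{(1)})\|\cdots\|\Enc'(x^{(B)})$.
\end{enumerate}
The redundancy is $Bm-n\leq\frac{n}{\mu}(2\ell+2k+1)+m=O(n/\log^c n)$.

The next lemma is the marker argument of~\cite{CGMR20}, in the form that we need.

\begin{lem}\label{lem:split}
Let $y=b_1\|\cdots\|b_B$ be a concatenation of $(\ell,\rho)$-framed strings, with $\ell\geq1$, and let $h=\lceil p\ell/2\rceil$. Cut a trace of $y$ before every $1$ that immediately follows $0^h$. Except with probability at most $|y|\,(e^{-p\ell/8}+d^{\lfloor h/\rho\rfloor})$, the pieces are exactly the surviving parts of $b_1,\dots,b_B$.
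\end{lem}
\begin{proof}
Consider the following conditions on each $b_i$:
\begin{itemize}
\item[(i)] at least $h$ of its last $\ell$ bits survive;
\item[(ii)] every interval of $h$ positions that ends at or before its last $1$ contains a surviving $1$.
\end{itemize}
Condition (i) fails with probability at most $e^{-p\ell/8}$ by the Chernoff bound. An interval in (ii) contains at least $\lfloor h/\rho\rfloor$ ones, so it fails with probability at most $d^{\lfloor h/\rho\rfloor}$. By the union bound, all the conditions hold except with the stated probability.

In that case the surviving part of $b_i$ begins with a $1$, by (ii) and $h\leq\ell$, and ends with $0^h$, by (i). It does not contain $0^h\|1$, since those zeros would span an interval that violates (ii). So the cuts fall exactly between consecutive parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $t=\poly(\log n)$ traces that Lemma~\ref{lem:inner} asks for, cut each as in Lemma~\ref{lem:split}, and recover $x^{(i)}$ from the $i$-th pieces. (If the pieces are malformed, output anything.) The surviving parts of the $i$-th block are $t$ independent traces of it, whether or not we locate them correctly. We can therefore fail only if some trace is cut wrongly, or if recovery fails on the true surviving parts of some block. The probability of this is at most
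\[
t\cdot O(n)\cdot\bigl(e^{-p\ell/8}+d^{\lfloor h/(2k)\rfloor}\bigr)+Be^{-m}=n^{-\omega(1)},
\]
because $\ell$, $h/k$, and $m$ are all $\omega(\log n)$. Encoding and reconstruction take time $n\cdot\poly(\log n)$.
\end{proof}

\subsection{Constructing the inner code}\label{sec:inner}

We now prove Lemma~\ref{lem:inner}. Call $u\in\bits^k$ \emph{fresh after} a string $y$ if $u\neq0^k$ and $u$ occurs in $y\|u$ only as the suffix. For each $i\leq|y|$, at most one word $u$ occurs at position $i$ of $y\|u$, because such an occurrence equates every bit of the suffix $u$ with a bit further to the left. So if $|y|<m$, at least $Q=2^k-m$ words are fresh after $y$.

\paragraph{Encoding}
Since $2^k\geq m^2$ and $m\geq2s$, we have $Q^{s-2}\geq2^{(s-2)k}(1-s/m)\geq2^\mu$. We may therefore encode $x\in\bits^\mu$ as follows:
\begin{enumerate}
\item Write $x$ in base $Q$, with digits $a_3,\dots,a_s\in\{0,\dots,Q-1\}$, and put $a_1=a_2=0$;
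\item For $j=1,\dots,s$, list the words that are fresh after $1^\ell\|u_1\|\cdots\|u_{j-1}$ in lexicographic order, and let the \emph{chunk} $u_j$ be word number $a_j$, counting from $0$;
\item Output $b=\Enc'(x)=1^\ell\|u_1\|\cdots\|u_s\|0^\ell$.
\end{enumerate}
This takes time $2^{O(k)}$, as does reading the digits, and hence $x$, back from $b$. No chunk equals $0^k$, so $b$ is $(\ell,2k)$-framed.

\paragraph{Assembly}
We claim that each pair $u_j\|u_{j+1}$ occurs only once in $b$. By freshness, no chunk has an occurrence that starts to the left of its own position. This rules out a copy of the pair further to the left. Suppose there is a copy further to the right. If it starts no later than $u_s$ does, then, having length $2k$, it covers a whole chunk. That chunk also occurs further to the left, inside the original pair, which is impossible. If the copy starts later than $u_s$ does, then its second half lies in $0^\ell$, contradicting $u_{j+1}\neq0^k$.

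It follows that $u_{j+2}$ is the only $u\in\bits^k$ for which $u_j\|u_{j+1}\|u$ occurs in $b$. The chunks $u_1$ and $u_2$ do not depend on $x$. So the counts $N_w(b)$ for $w\in\bits^{3k}$ give us $u_3,\dots,u_s$ in turn, in time $2^{O(k)}$.

\paragraph{Reconstruction}
Apply Lemma~\ref{lem:count} with $K=3k$, so that $R=2^{O(k)}$. For each $w$, average $Z$ over $t=\lceil50R^2(m+K+1)\rceil=2^{O(k)}$ traces of $b$. By Hoeffding's inequality and the union bound, all $2^K$ averages are within $1/5$ of their expectations, except with probability at most
\[
2^K\cdot2e^{-t/(50R^2)}\leq e^{-m}.
\]
Each average is then within $2/5$ of the integer $N_w(b)$, which we find by rounding. This proves Lemma~\ref{lem:inner}.\qed

\section{Handling every constant deletion probability}\label{sec:large}

For $d\geq1/2$ the weights $(-d/p)^j$ no longer decay. We replace them by finitely many weights, at the cost of a small bias. The code itself does not change.

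\begin{lem}\label{lem:weights}
For an integer $D\geq1$, define $f$ by
\[
F(v)=\sum_j f(j)v^j=p\sum_{a=0}^{D-1}(d-dv)^a=p\,\frac{1-(d-dv)^D}{p+dv}.
\]
Then $|f(j)|\leq2^D$ for all $j$, $f(j)=0$ for $j\geq D$, and for every integer $g\geq0$,
\[
\bigl|\E f(\Bin(g,p))-\one[g=0]\bigr|\leq d^{(D+g)/2}.
\]
\end{lem}
Explicitly, $f(j)=(-d/p)^j\Pr[\Bin(D,p)>j]$, which is the damping of~\cite{ET76}. We will not need this formula.
\begin{proof}
The first two claims follow from $f(j)=(-1)^jp\sum_{a<D}d^a\binom aj$. For $|z|<1/d$, summing the negative binomial series for each $j$ gives
\[
\sum_{g\geq0}z^g\,\E f(\Bin(g,p))
=\sum_jf(j)\frac{(pz)^j}{(1-dz)^{j+1}}
=\frac1{1-dz}\,F\Bigl(\frac{pz}{1-dz}\Bigr)
=1-\Bigl(\frac{d(1-z)}{1-dz}\Bigr)^D.
\]
Since $|1-dz|^2-d|1-z|^2=p(1-d|z|^2)$, the last fraction has modulus $\sqrt d$ on the circle $|z|=d^{-1/2}$. By Cauchy's estimate on this circle, the coefficient of $z^g$ in its $D$-th power has modulus at most $d^{D/2}d^{g/2}$.
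\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count} for every $d<1$]
Use the weights of Lemma~\ref{lem:weights}. By~\eqref{eq:mean} and~\eqref{eq:geom},
\[
|\E Z-N_w(x)|\leq\sum_Id^{(D+g(I))/2}\leq d^{D/2}\,m\,(1-\sqrt d)^{-K},
\]
which is at most $1/5$ for some $D=O(K+\log m)$. Only embeddings with gap less than $D$ contribute to $Z$. Each lies within $K+D$ consecutive positions, so all of them can be found by trying at most $m2^{K+D}$ sets of positions. This gives the running time, and also $|Z|\leq p^{-K}m2^{K+2D}=(m2^K)^{O(1)}$.
\end{proof}

Theorem~\ref{thm:main} is now proved for every constant $d<1$.

\section{Other trade-offs between redundancy and traces}\label{sec:other}

\subsection{Using a single block}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Apply Lemma~\ref{lem:inner} with $\ell=0$, $k=\lceil3\log n\rceil$, and $s=\lceil(n+1)/k\rceil+2$. Then $n\leq\mu\leq m\leq n+3k$ and $2^k\geq m^2$, while $2^{O(k)}=\poly(n)$.
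\end{proof}

\subsection{Using two levels of markers}

Here we follow the two-level plan of~\cite{CGMR20}. We use the standard facts that the field of size $2^N$ can be constructed in time $\poly(N)$~\cite{Sho90}, and that a Reed--Solomon code with $2\tau$ check symbols can be encoded, and decoded from $\tau$ errors, in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\ell=\lceil\log n\rceil^2$ and $N=\lceil\log n\rceil^3$. Let $\Enc_N$ be the encoder of Section~\ref{sec:outer} for $N$-bit messages and $c=1$, and call its parameters $\ell'$ and $k'$. It needs $t=\poly(\log\log n)$ traces. View the message as $\kappa=\lceil n/N\rceil$ elements of the field of size $2^N$, and add $2\tau$ Reed--Solomon check symbols, where $\tau=\lceil\kappa/N\rceil$. Replace each symbol $\sigma$ by
\[
S(\sigma)=1^\ell\|0^{\ell'}\|\Enc_N(\sigma)\|1^{\ell'}\|0^\ell .
\]
Since $|S(\sigma)|=N+O(N/\log N)$, the redundancy is $O(n/\log\log n)$.

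Each $S(\sigma)$ is $(\ell,\ell'+2k')$-framed, and $\ell/(\ell'+2k')=\omega(\log n)$. So Lemma~\ref{lem:split} lets us cut all $t$ traces into traces of the strings $S(\sigma)$, except with probability $n^{-\omega(1)}$.

Each $S(\sigma)$ is also a concatenation of $(\ell',2k')$-framed strings: $1^\ell\|0^{\ell'}$, the blocks of $\Enc_N(\sigma)$, and $1^{\ell'}\|0^\ell$. The algorithm of Section~\ref{sec:outer}, ignoring the first and last pieces, therefore recovers $\sigma$ from $t$ true traces of $S(\sigma)$ except with probability $N^{-\omega(1)}\leq N^{-2}$. These failures are independent and there are at most $3\kappa$ symbols, so $\tau$ or more fail with probability at most $\binom{3\kappa}{\tau}N^{-2\tau}\leq(3e/N)^\tau=n^{-\omega(1)}$. Otherwise, Reed--Solomon decoding returns the message.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Our decoder uses more traces than a block has bits, and we have not tried to optimize the exponent. Is there a comparably short construction with redundancy $O(n/\log n)$, a polynomial-time encoder, and only $(\log n)^{o(1)}$ traces? Without the condition on the encoder, such codes are given by~\cite{BLS20}.
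\item The identity~\eqref{eq:mean} relies on independent deletions. It would be useful to have a substitute for errors that depend on the neighboring symbols.
\end{itemize}

\end{document}
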